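\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Embedding open 3-manifolds as leaves of codimension two foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 3-manifold has {\it Property $F_r$} if it is a leaf of a codimension two
foliation of class $C^r$ on a closed 5-manifold.

We prove that every connected orientable 3-manifold has Property $F_2$, and that
those with finitely many ends have Property $F_\infty$. Some of these manifolds are
known not to be leaves in codimension one, even topologically. Hence two is the
least codimension in which all orientable 3-manifolds are leaves.

The proof uses a self-embedding of a solid torus to wind a large non-compact
surface into a compact set. The prescribed 3-manifold is then assembled over this
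surface from finitely many kinds of pieces.

\vskip 0.2 true cm
{\it Keywords:} Foliation; Leaf; Open 3-manifold; Self-embedding; Dehn surgery.

{\it MSC:} 57R30, 57K30, 37C85
\end{abstract}

\begin{center}{\bf \S 1. Introduction}\end{center}

Our 3-manifolds are connected, orientable and second countable. Those to be
realized as leaves have no boundary. In dimension three we need not distinguish
homeomorphism from diffeomorphism. Smooth means $C^\infty$, and a foliation is of
class $C^r$ if it has a foliated atlas with $C^r$ coordinate changes. Surgery means
surgery on a framed link, which may be infinite but is always locally finite.

Sondow \cite{So} raised the following question in 1975.

{\bf Question 1.} {\it Which manifolds are leaves of foliations of compact
manifolds?}

Cantwell and Conlon \cite{CC} showed that every surface is a leaf in codimension
one. This fails in dimension three, by Ghys \cite{Gh} and by Inaba, Nishimori,
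Takamura and Tsuchiya \cite{INTT}. For instance, certain one-ended infinite
connected sums of lens spaces are not leaves of any $C^0$ codimension one foliation
of a compact manifold \cite{Gh}, \cite{SS}. Further non-leaves are given in
\cite{AH}.

Less is known in higher codimension. \'Alvarez L\'opez and Barral Lij\'o \cite{AB}
realize every manifold as a leaf of a compact lamination, but their ambient spaces
are not manifolds. Meni\~no Cot\'on \cite{Me} finds 5-manifolds which are leaves in
codimension two and are not leaves of $C^2$ foliations in codimension one. His
examples are still leaves in codimension one with lower regularity, and he records
as unknown whether a topological non-leaf of codimension one can be a leaf in any
higher codimension. Schweitzer \cite{Sc} states the open problem whether every open
manifold of dimension at least three is a leaf in codimension two or higher. In the
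first open dimension, the strongest form of this problem is

{\bf Question 2.} {\it Is every open 3-manifold a leaf of a codimension two
foliation of a compact manifold?}

{\bf Definition 1.1} A 3-manifold has {\it Property $F_r$} if it is diffeomorphic
to a leaf of a codimension two foliation of class $C^r$ on a closed 5-manifold.

We answer Question 2 for orientable manifolds: {\it every 3-manifold has Property
$F_2$} (Theorem 4.3), and {\it every 3-manifold with finitely many ends has Property
$F_\infty$} (Theorem 5.1).

Our starting point is the construction of Jiang, Ni, Wang and Zhou
\cite[\S 2.1]{JNWZ}. They take a homeomorphism $f$ with $f(P)\subset\inte P$, in
their main example a solid torus $P$ sent to a closed braid in itself. The layers
$f^j(X)$ of $X=P\setminus f(P)$ then lay out an infinite cyclic cover of $X/f$
inside a compact manifold. We put a flow in the first layer and carry it to the
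others by $f$. An orbit and its images sweep out a half-plane, which is embedded
because the layers are disjoint and has compact closure because they all lie in $P$.

The paper is arranged as follows.

In \S 2 we carry out this construction and glue the half-planes along boundary
segments. This realizes certain surfaces $S$, with arbitrary spaces of ends, as
leaves in codimension two.

In \S 3 we show that every open 3-manifold is obtained from
$\partial(S\times D^2)$, for some such $S$, by replacing handlebodies in standard
position with manifolds from a finite list. The glued segments may be as long as we
please, which allows ends of unbounded genus.

In \S 4 we close up the ambient manifold by a theorem of Thurston. We then insert
plugs which make the prescribed replacement at each handlebody, and deduce the main
theorem.

\S 5 treats manifolds with finitely many ends, where a simpler self-embedding gives
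a smooth foliation.

{\bf Comments.}

1. Theorem 5.1 covers the one-ended non-leaves mentioned above, so it answers the
question in \cite{Me}. It also covers the Whitehead manifold and all other
contractible open 3-manifolds.

2. The foliation and the 5-manifold depend on the leaf. We do not treat
non-orientable leaves, and we do not know whether $F_2$ can be improved to
$F_\infty$ when there are infinitely many ends. Remark 1 explains where the
regularity is lost.

3. Several tools are classical. The map in \S 2.2 is a solenoid map of Smale
\cite{Sm}, and slowing a flow down by winding it around a solid torus is in the
spirit of Mather's rolling-up construction \cite{Ma}. Cutting a long surgery curve
into a chain of small ones is familiar from Habiro's claspers \cite{Ha} and from
Polyak's chainmail presentations of closed 3-manifolds. Plugs for flows go back to
Wilson \cite{Wi}.

\begin{center}{\bf \S 2. Sparse trees of half-planes are leaves}\end{center}

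{\bf \S 2.1. Trees of half-planes}

Let $H=\R\times[0,\infty)$, with coordinates $(t,v)$. Take a copy $H_\rho$ of $H$
for each vertex $\rho$ of a countable rooted tree. Divide the ray $t\ge\frac12$ of
$\partial H_\rho$ at half-integers into consecutive {\it segments}, of types
$$0,+,0,+,\dots\quad\text{if $\rho$ is the root},\qquad
-,0,+,0,+,\dots\quad\text{otherwise}.$$
The sequence is infinite or ends with an unbounded segment of type $0$. We require
the segments of type $+$ in $H_\rho$ to correspond bijectively to the children of
$\rho$. Each is glued, by a translation in $t$, to the segment of type $-$ of the
corresponding child. The resulting simply connected surface $S$ is called a {\it tree
of half-planes}.

Count a glued pair as one segment. Every segment $\sigma$, except the first one of
the root, has a predecessor, namely the segment just before it on its line (on the
parent's line if $\sigma$ is glued). Let $n(\sigma)$ be the total length of all the
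iterated predecessors of $\sigma$. We call $S$ {\it sparse} if every segment
$\sigma$ has length greater than $n(\sigma)^2$.

Fix $d\in\{1,3\}$. The points $(t,j+\frac12)\in H_\rho$, with $j\ge0$ an integer
and $t\in d^{-j}\Z$, are the {\it centres} of row $j$. A centre is {\it principal}
if $t\in\Z$. We use $d=3$ for the main theorem and $d=1$ in \S 5.

\vskip 0.2 true cm
{\bf \S 2.2. A construction of leaves from a self-embedding}

Step 1. Let $\Omega$ be an open subset of the plane and $P=\R/\Z\times\Omega$, with
coordinates $(s,z)$. Let $f:P\to P$ be a smooth embedding covering $s\mapsto ds$,
and put $X=P\setminus f(P)$. The layers $f^j(X)$, $j\ge0$, are disjoint. Suppose
that $A=\partial_s+Y$ is a complete vector field on $P$, with $Y$ tangent to
$\Omega$, and that
$$f_*A=d\,A\quad\text{on } f(P).\eqno(2.1)$$
Write $\phi^t$ for its flow. For an open set $N\subset X$, put
$$V_N=\Big(\big((N\cup f(P))\times\{0\}\big)\cup\big(P\times(0,1]\big)\Big)\Big/
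(p,1)\sim(f(p),0).$$
This is a 4-manifold with boundary $N$. By (2.1) the products of orbits with
intervals form a two-dimensional foliation, transverse to the boundary. If
$\ell:\R\to N$ is a non-periodic orbit, the leaf bounded by $\ell$ is a half-plane,
parametrized by
$$(t,j+u)\longmapsto\big(f^j(\ell(t)),u\big),\qquad 0\le u\le1.$$
If $\ell(0)$ has $s=0$, the centres are exactly the points of this leaf with $s=0$
and $u=\frac12$.

Step 2. For the rest of \S 2, let $\Omega\subset\mathbb C$ be the open unit disk,
$d=3$, and
$$f(s,z)=(3s,\ \gamma(s)+\lambda z),\qquad \gamma(s)=0.6\,e^{2\pi is},\quad
\lambda=0.35.$$
Then $f(P)$ is a closed 3-braid. It meets each disk $\{s\}\times\Omega$ in three
disjoint disks contained in $0.25\le|z|\le0.95$. Thus $\R/\Z\times D_*$ lies in the
interior of $X$, where $D_*=\{|z-0.15|\le0.05\}$.

{\bf Lemma 2.1} {\it Let $h$ be a diffeomorphism of $D_*$ isotopic to the identity
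through diffeomorphisms supported in $\inte D_*$. There is a field $A$ as in Step 1
for which $\R/\Z\times D_*$ is invariant, with first return map $h$ on
$\{0\}\times D_*$. It is of class $C^2$, and is smooth off the solenoid
$\bigcap_k f^k(P)$.}

\begin{proof} Choose a smooth compactly supported $Y_0:P\to\mathbb C$ which
generates such an isotopy on $\R/\Z\times D_*$ and satisfies
$Y_0(f(s,z))=\gamma'(s)/3$. Put $Y_k=(\lambda/3)^k\,Y_0\circ f^{-k}$ on $f^k(P)$,
and $Y_k=0$ elsewhere. Each $Y_k$ is smooth. The local branches of $f^{-k}$ are
$$(s,z)\longmapsto\Big(s_k,\ \lambda^{-k}\big(z-\textstyle\sum_{i=1}^k
\lambda^{i-1}\gamma(s_i)\big)\Big),$$
where $s_i$ is a branch of $s/3^i$. Their first and second derivatives are
$O(\lambda^{-k})$. Hence
$$\|Y_k\|_{C^2}=O\big((\lambda/3)^k\lambda^{-2k}\big)=O\big((3\lambda)^{-k}\big).$$
Since $3\lambda>1$, the sum $Y=\sum_{k\ge0}Y_k$ is of class $C^2$. Off the solenoid
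the sum is locally finite. Finally $Y\circ f=(\gamma'+\lambda Y)/3$, which is (2.1).
\end{proof}

Step 3. Let $S$ be a sparse tree of half-planes. We construct $h$ so that its
orbits follow the lines $\partial H_\rho$.

Put $J=[-\frac12,1]$, $Q=[-2,2]\times J$ and $\beta_c(y)=(y+c)/10$. For
$c=0,2,4,6$ the intervals $\beta_c(J)$ are disjoint and lie in $\inte J$. Place four
disjoint copies $Q_0,Q_+,Q_-,Q_\infty$ of $Q$ in $\inte D_*$, one above another, by
maps
$$(x,y)\longmapsto z_\alpha+\eta(x+iy),\qquad \re z_\alpha=0.15,$$
with $\eta>0$ small. We use $(x,y)$ as coordinates on each of them. Let
$\tau:Q_+\to Q_-$ be the translation. For $\alpha=0,+,-$, let
$R_\alpha=\{|x|\le\frac13\}$ and $R'_\alpha=\{|x-1|\le\frac13\}$ in $Q_\alpha$.
Prescribe $h$ by
$$\begin{array}{ll}
R_\alpha\to Q_\alpha, & (x,y)\mapsto(4x,\ \beta_0y),\\
R'_0\to Q_+, & (x,y)\mapsto(x-1+\epsilon_0(y),\ \beta_2y),\\
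R'_+\to Q_0, & (x,y)\mapsto(x-1+\epsilon_+(y),\ \beta_2y),\\
R'_-\to Q_0, & (x,y)\mapsto(x-1+\epsilon_-(y),\ \beta_4y).
\end{array}\eqno(2.2)$$
The smooth functions $\epsilon_\alpha:J\to[0,\frac14]$ will be chosen shortly. Also
prescribe $h^{-1}$ on the three disks
$$Q_\infty,\qquad \tau h(R'_0)\subset Q_-,\qquad [-2,2]\times\beta_6(J)\subset Q_0$$
to be $(x,y)\mapsto(x/4,\beta_cy)\in Q_\infty$, with $c=0,2,4$ respectively. We have
now prescribed $h$ on finitely many disjoint disks, by orientation preserving
embeddings with disjoint images. By the disk theorem it extends to a diffeomorphism
as in Lemma 2.1. Let $O$ be the union of the interiors of the disks on which $h$ was
prescribed.

To an integer point in a segment of type $\alpha$ we assign a point
$(x,y)\in Q_\alpha$. Put $x=4^{-k}$ if the segment contains exactly $k$ later
integer points, and $x=0$ if it is unbounded. The point $t=1$ of the root gets
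$y=0.6$. A step forward along a line changes $y$ by the map $\beta_c$ shown in
(2.2). A point in a segment of type $-$ gets the same $y$ as the point glued to it.

Each $y$ is then a terminating decimal consisting of digits $0,2,4$ followed by a
final $6$. Call such a number an {\it address}. Read from the right, the address
records the route from the root, so different points of the same $Q_\alpha$ have
different addresses. Moreover
$$\text{an address with $n$ digits is at distance $>10^{-n}$ from every other
address.}\eqno(2.3)$$

Suppose that $(1,y)\in Q_\alpha$ is the last point of a segment, and that the next
segment $\sigma$ on its line has length $l\le\infty$. For $h$ to take this point to
the next one we need $\epsilon_\alpha(y)=4^{1-l}$. The address $y$ has
$n=n(\sigma)$ digits, so $4^{1-l}\le4^{-n^2}$ by sparseness. Take a smooth
$\chi:\R\to[0,1]$ supported in $(-\frac12,\frac12)$ with $\chi(0)=1$, and put
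$$\epsilon_\alpha=\sum_y 4^{1-l}\,\chi\big(10^n(\,\cdot-y)\big),$$
summing over these last points. The supports are disjoint by (2.3). There are
finitely many terms for each $n$, and their $C^r$ norms are $O(4^{-n^2}10^{nr})$.
So $\epsilon_\alpha$ is smooth.

The points assigned to $t=1,2,\dots$ on each line now form a forward orbit of $h$.
Assign points to $t\le0$ by backward iteration. They lie in $Q_\infty$ and again
have distinct addresses. Let $Z_0$ be the set of all assigned points. By (2.3) it is
discrete, meaning that each of its points is isolated in it. Its closure is a
compact subset of $O$, and all its points have
$$x\in\Xi:=\{0\}\cup\{4^{-k}:k\ge0\}.$$
We obtain disjoint non-periodic orbits $\ell_\rho$ of $A$, with $\ell_\rho(t)$ the
point assigned to $t$ when $t\in\Z$.

Step 4. Consider the open subset
$$N=\big\{\phi^t(0,z):z\in\textstyle\bigcup_\alpha\inte Q_\alpha,\ |t|<\frac12\big\}
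\ \cup\ \big\{\phi^{1/2}(0,z):z\in O\big\}$$
of $X$. It contains the closure of $\bigcup_\rho\ell_\rho$. Let $N_\pm$ be the set
of points of $N$ of the form $\phi^t(0,z)$ with $z\in\inte Q_\pm$ and
$|t|\le\frac12$. These are disjoint submanifolds, closed in $N$, whose boundaries
are transverse to the flow.

The translation $\tau$ carries $R_+$, $R'_+$ and $h(R'_0)$ to the corresponding
disks in $Q_-$, and it commutes with $h$ on $R_+$. Therefore
$\phi^t(0,z)\mapsto\phi^t(0,\tau z)$ is a flow preserving diffeomorphism
$N_+\to N_-$. Glue $V_N$ to itself by this map, and call the result $V$. Near
$\partial N_+$ it is the product of a transverse disk with two half-planes glued
along a boundary ray, and we smooth this corner in the second factor. The half-planes
bounded by the $\ell_\rho$ are glued exactly as in $S$.

Write $F(z)=0.6+\lambda z$, so that $f(0,z)=(0,F(z))$.

{\bf Proposition 2.2} {\it $S$ is a leaf with compact closure of a two-dimensional
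foliation of $V$. The foliation is transverse to $\partial V$, of class $C^2$, and
smooth off a compact subset of $\inte V$. The $z$-coordinates of the centres of $S$
form a discrete subset of $\{|z|\le0.95\}$, and

(1) a principal centre in row $j$ has $z\in F^j(Z_0)$,

(2) any other centre has $z=F^k(w)$, with $k\ge0$ and $-0.65\le\re w\le0.05$.}

\begin{proof} The closure of $S$ is compact, since $\bigcup\ell_\rho$ has compact
closure in $N$ and $f(P)$ has compact closure in $P$. The regularity follows from
Lemma 2.1. The centres of row $j$ lie in the interior of $f^j(X)$, and they are the
images under $f^j$ of the intersections of $\bigcup\ell_\rho$ with finitely many
disks $\{s\}\times\Omega$. They are isolated because $Z_0$ is discrete.

Assertion (1) is clear. For a non-principal centre $(t,j+\frac12)$, let $i\ge1$ be
least with $3^it\in\Z$. Then $3^{i-1}t\equiv\pm\frac13\pmod 1$. So
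$f^i(\ell_\rho(t))=(0,w)$ with $|w-0.6e^{\pm2\pi i/3}|\le\lambda$, where the $i$ in
the exponential is $\sqrt{-1}$. This gives (2).
\end{proof}

{\bf Remark 1.} For a braid of $d$ disks of radius $\lambda$, the estimate in Lemma
2.1 gives class $C^r$ when $d\lambda^{r-1}>1$. Two strands do not suffice for
$r=2$, since then $\lambda<\frac12$. No number of strands suffices for $r=3$, since
$d\lambda^2<1$.

\begin{center}{\bf \S 3. Finitely many kinds of pieces give all open
3-manifolds}\end{center}

For a tree of half-planes $S$, put $L_0(S)=\partial(S\times D^2)$. Fix an arc
$I=[-1,1]$ in $\partial D^2$, with coordinate $\theta$, so that
$S\times I\subset L_0(S)$.

{\bf Lemma 3.1} {\it Every open 3-manifold $L$ is obtained from some $L_0(S)$ by
surgery on a link in the interior of $S\times I$. If $L$ has finitely many ends,
$S$ has finitely many half-planes.}

\begin{proof} Exhaust $L$ by compact connected submanifolds whose complementary
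components are non-compact and have connected frontiers. The last condition is
achieved by adding neighbourhoods of arcs. The frontiers cut $L$ into compact
connected pieces, arranged along a locally finite rooted tree $T$ in which every
vertex has a child.

On each frontier surface choose disjoint curves cutting it to a planar surface, and
do surgery on them with the surface framing. Each frontier is replaced by a sphere.
By the Lickorish--Wallace theorem \cite{Li}, \cite{Wa}, further surgery inside each
piece makes it a punctured 3-sphere. We keep the new link away from the solid tori
already glued in. The result $L'$ consists of punctured 3-spheres glued according
to $T$, and so is determined by $T$. Surgery on the dual link, which is locally
finite, turns $L'$ back into $L$.

Partition the vertices of $T$ into rays, by choosing one child of each vertex. There
are finitely many rays if $L$ has finitely many ends. Let $S$ have one half-plane for
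each ray, with segments of type $+$ for the rays branching off it, in order. The
glued segments and suitable semicircles in the half-planes cut $S$ into compact
disks $\Delta_\nu$ arranged along $T$. Hence $L_0(S)\cong L'$. The complement of
$\inte(S\times I)$ in $L_0(S)$ is a regular neighbourhood of a properly embedded
tree, so the link can be pushed off it.
\end{proof}

A {\it band diagram} is a properly embedded locally finite graph
$G\subset\inte S$ of valence at most four, with a flat band along each edge and one
of the following pictures at each vertex: a plain piece of band, the end of a band,
a fork, a half twist, a mark $\pm1$, two band ends clasping, a band piercing another
band, or two bands crossing. We fix finitely many models for these. The bands and
pictures form an immersed surface in $S\times I$, and we require it to be the image
of a disjoint union of compact disks. Its boundary is a link. We frame the link by
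the surface, adding one signed twist for each mark.

{\bf Lemma 3.2} {\it Every locally finite framed link in $\inte(S\times I)$ is
properly isotopic to the link of a band diagram.}

\begin{proof} Project the link generically to $S$ and number its components. Change
crossings so that each component is descending and lies above all earlier ones.
Move the components vertically into disjoint slabs. Each is now an unknot in the
ball formed by the part of its slab over those $\Delta_\nu$ which its projection
meets. So the components bound a locally finite family of disjoint disks.

To recover the original link, push a finger of a disk along a vertical arc at each
changed crossing, and clasp it around the strand at the other end. Make these arcs
transverse to the disks. The link then bounds immersed disks whose only
singularities are clasps and places where a finger pierces a disk. Shrink each disk
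within itself to a thin neighbourhood of a tree of valence at most three that reaches
all its singular arcs. A generic projection of the result has only crossings and half
twists in addition. Marks correct the framings.
\end{proof}

The {\it grid} of $S$ is the graph whose vertices are the principal centres. Its
edges are the horizontal and vertical unit segments in each $H_\rho$, together with
the unit segments crossing the glued segments at integer points.

{\bf Lemma 3.3} {\it Let $G$ be the graph of a band diagram. After changing the
lengths of the segments and applying a homeomorphism, we may assume that $S$ is
sparse and that a subdivision of $G$ is a subgraph of the grid lying in $t\ge1$.}

\begin{proof} Make $G$ transverse to the glued segments. By pushing it away from
$\partial H_\rho$, we can put $G\cap H_\rho$ in the strip
$\{t\ge1,\ t\le v\le t+1\}$, apart from vertical segments running down to the glued
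segments. Since the valence is at most four, we can then make every edge a finite
union of horizontal and vertical segments. The $t$-coordinates of the vertices and
corners form a closed discrete set, and so do their $v$-coordinates. After
reparametrizing the two axes, $G\cap H_\rho$ lies in the grid lines of $H_\rho$ and
the segments end at half-integers.

We may insert a new column at any half-integer value of $t$, prolonging the
horizontal edges which cross it. Finitely many insertions over a glued pair of
segments make their lengths, and the positions of the crossing points of $G$, agree.
Further insertions, made on both sides if the segment is glued, lengthen any segment
without affecting the others. Treating each segment after its predecessor, we make
$S$ sparse.
\end{proof}

We now describe the pieces. Join two centres by an {\it edge} if they are
consecutive in a row, if they have the same $t$ and lie in consecutive rows, or if
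they face each other in row $0$ across a glued segment. For each edge $e$, let $e'$
be its middle half, and put
$$m_e=\partial\big(e'\times[-\tfrac12,\tfrac12]\big)\subset S\times I.$$
We give this unknot the framing $0$.

Near a centre $c=(t_c,j+\frac12)$, use the coordinates $s=d^j(t-t_c)$, $u=v-j$ and
$\theta$. Take the box $|s|\le\frac25$, $|u-\frac12|\le\frac25$, $|\theta|\le1$. Each
of the four directions from $c$ determines an arc in the box, along which the circle
$m_e$ runs if there is an edge $e$ in that direction. Remove thin neighbourhoods of
all four arcs and round the corners. This leaves a handlebody $W_c$, identified by
the coordinates with a fixed handlebody $W$. The $W_c$ and the $m_e$ are pairwise
disjoint.

{\bf Proposition 3.4} {\it Let $d\in\{1,3\}$. There is a finite list of compact
3-manifolds with boundary $\partial W$ such that the following holds. Every open
3-manifold $L$ is obtained from $L_0(S)$, for some sparse $S$, by surgery on all the
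$m_e$ and by replacing each $W_c$ with a member of the list. The same member is used
at all non-principal centres, and the same member is used at all principal centres
with $t\le0$. If $L$ has finitely many ends, $S$ has finitely many half-planes.}

\begin{proof} By Lemmas 3.1--3.3, $L$ is obtained by surgery on the link of a band
diagram $G$ in the grid. We put a framed link in each $W_c$, as the boundary of
pieces of surface. An {\it arm} is a flat band at level $\theta=0$ which runs from
near $c$ in one of the four directions and ends at distance $\frac13$. Thus its
boundary goes once around the arc removed in that direction. A {\it stub} is a
small flat disk forming just the tip of an arm. Its boundary is a $0$-framed meridian
of the removed arc.

At a non-principal centre, put a straight band consisting of the left and right
arms, and put a stub in the direction of increasing $v$. At a principal centre, put
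the picture of $G$ there, if any, with an arm along each edge of $G$. Add a stub in
the direction of increasing $t$ if $G$ does not use that direction, and likewise for
increasing $v$. On the parent's side of a glued segment, also add a stub towards
that segment if $G$ does not cross it at this point. Only finitely many framed links
in $W$ occur. The list consists of the results of surgery on them.

We use the following standard Kirby move \cite[Chapter 5]{GS}. Suppose that the
disk spanning $m_e$ meets two different components $K_1,K_2$, once each, and meets
nothing else. Slide $K_1$ over $K_2$ along $e$. Then $m_e$ is a $0$-framed meridian
of $K_2$, and this pair cancels. The effect is to delete $m_e$ and to replace
$K_1,K_2$ by their framed band sum along $e$.

Apply the move wherever $m_e$ has a piece of surface at both ends. The two
components are always different, because a disk cut along disjoint arcs falls into
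pieces arranged along a tree. The pieces belonging to $G$ reassemble to the disks of
the band diagram. Every other piece becomes part of a flat disk, which is a stub,
possibly prolonged through the non-principal centres between two principal ones. Each
such disk is pierced by exactly one remaining circle $m_e$, and every remaining
circle arises in this way. These pairs are split $0$-framed Hopf links, so they
cancel.

The moves for one disk take place in a thin compact neighbourhood of the curves
involved and the disks spanning their $m_e$. These neighbourhoods are disjoint and
locally finite, so all the moves can be made at once. What remains is the link of
the band diagram.
\end{proof}

\begin{center}{\bf \S 4. Every 3-manifold has Property $F_2$}\end{center}

In this section $r=2$ or $r=\infty$.

\vskip 0.2 true cm
{\bf \S 4.1. Closing up without raising the codimension}

We use Thurston's theorem \cite{Th}, in the relative form stated in
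\cite[Theorem 1.2]{Mg}. {\it Let $C$ be a compact manifold with a smooth Haefliger
structure of codimension $q\ge2$ and normal bundle $\nu$. Suppose that there is a
bundle epimorphism $TC\to\nu$ which equals the differential of the structure near
$\partial C$. Then $C$ has a smooth codimension $q$ foliation which agrees near
$\partial C$ with the one defined by the structure.}

{\bf Lemma 4.1} {\it Let $U$ be a 5-manifold without boundary, with a codimension
two foliation $\mathcal F$ of class $C^r$ which is smooth off a compact set. Suppose
that there is a nowhere zero vector field $\xi$ tangent to $\mathcal F$. Then every
compact $K\subset U$ has a neighbourhood which embeds, with its foliation, in a closed
5-manifold with a codimension two foliation of class $C^r$.}

\begin{proof} Enlarge $K$ so that $\mathcal F$ is smooth off $K$. Choose a compact
5-dimensional submanifold $U_0$ with $K\subset\inte U_0$, and let $n$ be its outward
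normal field. On a component $B$ of $\partial U_0$, the only obstruction to deforming
$\xi$ to $n$ through nowhere zero fields is an integer $o(B)$. It is the total index
of a field on a collar of $B$ which passes from $\xi$ to $n$. By the
Poincar\'e--Hopf theorem, $\sum_B o(B)$ is the Euler characteristic of $U_0$.
Attaching a small trivial 1-handle or 2-handle to $U_0$ along $B$, inside $U$, keeps
$B$ connected, and therefore changes $o(B)$ by $-1$ or $+1$. So we may assume that
every $o(B)$ is zero.

The projection $\omega_0:TU\to\nu$ to the normal bundle of $\mathcal F$ kills $\xi$.
Take a collar of $\partial U_0$ disjoint from $K$, and cover the deformation of
$\xi$ by automorphisms of $TU$. This gives a smooth epimorphism $\omega$ onto $\nu$
over the collar, equal to $\omega_0$ near the inner end and killing $n$ on
$\partial U_0$. Near $\partial U_0$ we can take it to be pulled back from
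$\partial U_0$.

Let $M$ be the double of $U_0$ and $C\subset M$ the doubled collar. Let
$p:M\to U_0$ be a smooth folding map, equal to the identity on each half outside a
smaller collar. Then $p^*\mathcal F$ is a smooth Haefliger structure on $C$. The two
copies of $\omega$ form an epimorphism $TC\to p^*\nu$, equal to its differential near
$\partial C$. Apply Thurston's theorem on $C$, and keep $\mathcal F$ on both copies
of the rest of $U_0$.
\end{proof}

{\bf \S 4.2. Replacing infinitely many pieces of one leaf}

A {\it sorter} consists of disjoint compact intervals
$J_1,\dots,J_p,E_1,\dots,E_q$ in $\R$, and a map $T:\bigcup J_i\to\R$ which is affine
and increasing on each $J_i$. The $E_a$ are its {\it exits}. Let $B_a$ be the set of
points whose orbit under $T$ stays in $\bigcup\inte J_i$ until it reaches
$\inte E_a$. Note that if $x\in\inte J_i$ and $Tx\in\overline{B_a}$, then
$x\in\overline{B_a}$.

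The {\it basic sorter} has $Tx=4x$ on $[-\frac13,\frac13]$ and $Tx=x-1$ on
$[\frac23,\frac43]$, with any finite number of exits in $[-1,-\frac12]$. The set
$B_a$ contains $4^{-k}\inte E_a$ for all $k\ge0$, so $0\in\overline{B_a}$. Every point
of $\Xi$ is eventually sent to $0$. Hence
$$\Xi\subset\overline{B_a}\quad\text{for every exit of the basic sorter.}\eqno(4.1)$$

A {\it site} in a foliated 5-manifold is a $C^r$ embedded product $W\times D$, where
$W$ is a compact 3-manifold with boundary, $D$ is a closed disk in the plane, and each
$W\times\{z\}$ lies in a leaf.

{\bf Lemma 4.2} {\it Let $M$ be a closed 5-manifold with a codimension two foliation
of class $C^r$. Suppose that a leaf $L'$ meets a site $W\times D$ in $W\times Z$, where
$Z$ is discrete and $\overline Z\subset\inte D$. Let $W_1,\dots,W_q$ be compact
3-manifolds with boundary $\partial W$, and let $a:Z\to\{1,\dots,q\}$ be a function.
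Suppose that for some sorter $\re z\in\overline{B_{a(z)}}$ for all $z\in Z$.

Then $M$ can be changed inside the site to another closed manifold with a foliation
of the same class and codimension, so that $L'$ is changed by replacing each
$W\times\{z\}$ with $W_{a(z)}$.}

\begin{proof} Choose a closed disk $D'\subset\inte D$ with
$\overline Z\subset\inte D'$. Enumerate $Z$ as $z_1,z_2,\dots$, and surround these
points by disjoint disks in $D'$. In the $k$-th disk, move $z_k$ to a point with real
part in $B_{a(z_k)}$, by a compactly supported diffeomorphism within $2^{-k-2}$ of
the identity in the $C^k$ norm. Together these give a smooth diffeomorphism $\psi$ of
$D'$.

Let $\Sigma$ be a large rectangle in the plane. Choose orientation preserving
embeddings
$$g_0:D'\to\Sigma,\qquad g_i:J_i\times[-1,1]\to\Sigma\quad(1\le i\le p),$$
with disjoint images in $\R\times(-1,1)$, such that the first coordinate of $g_0(z)$
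is $\re\psi(z)$ and that of $g_i(x,y)$ is $Tx$. This is done by contracting and
translating the second coordinate.

Let $\Pi$ be $D\times[0,1]$ with the interiors of $q$ disjoint solid tori
$\Theta_a\subset\inte(D\times[0,1])$ removed. We construct a nowhere zero vector
field on $\Pi$. Make it vertical near $\partial(D\times[0,1])$, and make it leave
$\Pi$ transversely along each $\partial\Theta_a$. Embed a flow box with cross-section
$\Sigma$ in $\inte\Pi$, and embed disjoint flow tubes as follows:
\begin{itemize}
\item from $D'\times\{0\}$ to the bottom of the box, inducing $g_0$;
\item from $J_i\times[-1,1]$ in the top of the box to its bottom, inducing $g_i$;
\item from $E_a\times[-1,1]$ in the top of the box to a disk in $\partial\Theta_a$.
\end{itemize}
The field is now defined on a regular neighbourhood of the union of $\partial\Pi$
and a graph, and the complement of this neighbourhood is connected. Extend the field
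with isolated zeros. It also extends without zeros over the solid tori $\Theta_a$,
and it is vertical near $\partial(D\times[0,1])$, so the total index of the zeros is
$0$. They can therefore be cancelled in the connected complement. For $z\in Z$, the
orbit entering at $(z,0)$ follows the sorter and leaves through
$\partial\Theta_{a(z)}$ in finite time.

Take a collar $\partial W\times[0,1]$ in $W$, with
$\partial W=\partial W\times\{0\}$. In the site, replace
$\partial W\times(D\times[0,1])$ by $\partial W\times\Pi$, foliated by the products of
$\partial W$ with orbits. To each new boundary component
$\partial W\times\partial\Theta_a$ attach $W_a\times\partial\Theta_a$, foliated by
copies of $W_a$. Nothing has changed near the boundary of the site. The leaf which
enters along $\partial W\times\{z\}$, $z\in Z$, now runs through a compact collar and
is closed off by a copy of $W_{a(z)}$.
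\end{proof}

If $a$ is constant, the condition on the sorter always holds: take $p=0$ and one
large exit.

\vskip 0.2 true cm
{\bf \S 4.3. The main theorem}

{\bf Theorem 4.3} {\it Every connected orientable 3-manifold $L$ has Property
$F_2$.}

\begin{proof} If $L$ is closed, use $L\times S^2$. Otherwise take $S$ from
Proposition 3.4 with $d=3$, and realize it in $V$ by Proposition 2.2.

{\bf Step 1.}\; {\it A foliation with the leaf $L_0(S)$.}

Let $\widehat V\to V$ be the double cover which orients the leaves. Since $S$ is
simply connected, it lifts to a leaf with compact closure. Put
$U=\partial(\widehat V\times D^2)$, with its corners smoothed. It has a codimension
two foliation, of class $C^2$ and smooth off a compact set, and $L_0(S)$ is a leaf
with compact closure. The leaves of $\widehat V\times D^2$ are products of oriented
surfaces, so their tangent bundle has a complex structure. Multiplying their outward
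normal along $U$ by $\sqrt{-1}$ gives a nowhere zero field tangent to the leaves of
$U$.

{\bf Step 2.}\; {\it The sites.}

Let $D\subset\Omega$ be the closed disk of radius $0.99$. The map
$$\big((s,u,\theta),z\big)\longmapsto\big(\phi^s(0,z),u,\theta\big)$$
embeds $W\times D$ in $V\times I$. The resulting site meets $S\times I$ exactly in
the handlebodies $W_c$, with their given identifications with $W$.

The same formula gives a site whose slices in $S\times I$ are thin tubular
neighbourhoods of the $m_e$ for horizontal $e$. Continued through the identification
$(p,1)\sim(f(p),0)$, it gives one for the edges between consecutive rows. Continued
through the gluing $N_+\to N_-$, with $z$ in a disk in $\inte Q_+$ containing
$\overline{Z_0\cap Q_+}$ in its interior, it gives one for the edges across glued
segments. If the tubular neighbourhoods are thin enough, these four sites are
disjoint. For the last two this uses that $F(\Omega)$ is disjoint from $D_*$.

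Lift the four sites to eight sites in $U$. The leaf $L_0(S)$ meets each over a
discrete set, by Proposition 2.2. Apply Lemma 4.1 to a compact set containing these
sites and the closure of $L_0(S)$. We may now regard all of them as lying in a closed
foliated 5-manifold.

{\bf Step 3.}\; {\it The replacements.}

At the six sites belonging to the circles $m_e$, apply Lemma 4.2 with a constant
function, to perform the surgeries on all the $m_e$.

For the other two sites we need a sorter. Start with the basic sorter, translated by
$10$, with one exit for each member of the list in Proposition 3.4. Add the two
branches
$$Tx=\frac{x-0.6}{\lambda}\ \text{ on }[0.24,\,0.96],\qquad
Tx=10+\frac{x-0.15}{\eta}\ \text{ on }[0.15-2\eta,\,0.15+2\eta].$$
Add also the exit $[-0.7,\,0.06]$, and assign to it the member used at non-principal
centres. All these intervals are disjoint. The first new branch undoes $F$ on real
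parts.

By Proposition 2.2 (2), the real part of a non-principal centre reaches the interior
of the added exit. By Proposition 2.2 (1), that of a principal centre reaches
$10+\Xi$. So by (4.1) it lies in $\overline{B_a}$ for every exit $a$ of the basic
sorter. Lemma 4.2 therefore applies, whichever members of the list are required at
the principal centres. After these replacements the leaf is $L$, by Proposition 3.4.
\end{proof}

\begin{center}{\bf \S 5. Smooth foliations for finitely many ends}\end{center}

The braid was needed because infinitely many gluings had to be made in a compact
set. With finitely many half-planes we can do without it.

{\bf Theorem 5.1} {\it Every connected orientable 3-manifold $L$ with finitely many
ends has Property $F_\infty$.}

\begin{proof} We may assume that $L$ is open. Take $S$ from Proposition 3.4 with
$d=1$. It has finitely many half-planes, and all its centres are principal. In Step 1
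of \S 2.2 take
$$\Omega=\R\times(-2,2),\qquad f(s,x,y)=(s,x,y/4),\qquad
A=\partial_s+Y(x)\partial_x.$$
Here $Y$ is smooth and compactly supported, equals $-(\log4)x$ on $[-1,4]$, is
negative on $(0,5)$, and vanishes at $5$. Then (2.1) holds and $A$ is smooth. Let
$N=\{y>\frac12\}$, and let $\ell$ be the orbit with $\ell(0)=(0,1,1)$. Its
$x$-coordinate is $4^{-t}$ for $t\ge-1$, and lies in $[4,5)$ for $t\le-1$. It bounds
a half-plane with compact closure, whose centres form a discrete set in $\Omega$.

Take one copy of $V_N$ for each half-plane of $S$. The finitely many segments to be
glued have disjoint compact flow tubes in the copies of $N$, each meeting
$\overline\ell$ only in that segment. Delete the lateral faces of these tubes from
the copies of $N$. Glue what remains of the tubes in pairs by flow preserving maps
which match the segments, and smooth the corners as before. Then $S$ is a leaf with
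compact closure of a smooth foliation.

Steps 1 and 2 in the proof of Theorem 4.3 now apply in the smooth category. We take
for $D$ a disk in $\Omega$ containing $[0,5]\times[0,1]$ in its interior. Each
half-plane has its own sites, and each of the finitely many edges across glued
segments has a site with a small disk.

In Step 3 use the basic sorter with the additional exit $[3,6]$, to which we assign
the member used at the centres with $t\le0$. A centre with $t<0$ has $x$ in the
interior of this exit. A centre with $t\ge0$ has $x\in\Xi$, so (4.1) applies. Lemma
4.2 makes all the replacements, and the resulting foliation is smooth.
\end{proof}

Together with the one-ended non-leaves of \cite{Gh} and \cite{SS}, Theorems 4.3 and
5.1 give

{\bf Corollary 5.2} {\it The least $q$ such that every connected orientable
3-manifold is a leaf of a codimension $q$ foliation of a compact manifold is $q=2$,
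in each of the classes $C^0$, $C^1$ and $C^2$. For manifolds with finitely many ends
the same holds in every class $C^r$, $0\le r\le\infty$.}\hfill\qedsymbol

\end{document}
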